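\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\it Proof.\/}}{\hfill$\blacksquare$\medskip}

\def\Rset{{\mathbb R}}
\def\Zset{{\mathbb Z}}
\def\Qset{{\mathbb Q}}
\def\Bscr{{\cal B}}
\def\Tscr{{\cal T}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the basis theorem\\[3pt]
for tropical Pl\"ucker functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} \small Danilov, Karzanov and Koshevoy proved that a tropical
Pl\"ucker function on a truncated integer box
$\{x\in\Zset^n\colon 0\le x\le a,\; m\le x_1+\ldots+x_n\le m'\}$ is
determined by its values on an explicit subset, the standard basis, and that
these values are unconstrained. We prove this theorem, in full generality, by
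one induction along a linear order on the points. Prescribed values are
lifted to minors of a matrix, with one elementary column operation for each
basis element after the first, and the required function is the degree of
growth of the minors. The only outside fact used is the three-term Pl\"ucker
identity.

\medskip
{\em Keywords}\,: Pl\"ucker relation, tropicalization, octahedron recurrence,
standard basis

\medskip
{\em AMS Subject Classification}\, 05E99, 15A15
\end{quote}

\parskip=3pt

\section{Introduction}\label{sec:intr}

The maximal minors of a matrix are tied together by a classical three-term
identity. Write $[N]$ for $\{1,\ldots,N\}$. If $M$ is an $m\times N$ matrix
and $J$ is an $m$-element subset of $[N]$, let $\Delta_J$ be the determinant
of the columns indexed by $J$, taken in increasing order. For every
$(m-2)$-element set $Y\subset[N]$ and all $i<j<k<\ell$ in $[N]-Y$,
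\begin{equation}\label{eq:plucker}
 \Delta_{Yik}\Delta_{Yj\ell}=\Delta_{Yij}\Delta_{Yk\ell}
   +\Delta_{Yi\ell}\Delta_{Yjk},
\end{equation}
where $Ypq$ abbreviates $Y\cup\{p,q\}$ (see, e.g., \cite{Fu}). Reading
products as sums and sums as maxima gives a tropical relation. Danilov,
Karzanov and Koshevoy~\cite{DKK} studied this relation, and its companion for
triples, on the following domains.

Let $a=(a_1,\ldots,a_n)$ be a tuple of nonnegative integers. For
$x\in\Zset^n$ put $|x|:=x_1+\ldots+x_n$, and let $1_p$ be the $p$th unit
vector. The {\em box} $B(a)$ is the set $\{x\in\Zset^n\colon 0\le x\le a\}$.
For integers $0\le m\le m'\le|a|$, the {\em truncated box} $B_m^{m'}(a)$
consists of those $x\in B(a)$ with $m\le|x|\le m'$. When $m=m'$ it is called
a {\em slice} and written $B_m(a)$.

\smallskip
{\bf Definition.} A real function $f$ on a truncated box $B$ is a {\em
tropical Pl\"ucker function} ({\em TP-function}) if the {\em TP3-relations}
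\begin{multline}\label{eq:TP3}
 f(y+1_i+1_k)+f(y+1_j)\\
 =\max\{f(y+1_i+1_j)+f(y+1_k),\; f(y+1_i)+f(y+1_j+1_k)\}
\end{multline}
with $i<j<k$, and the {\em TP4-relations}
\begin{multline}\label{eq:TP4}
 f(y+1_i+1_k)+f(y+1_j+1_\ell)\\
 =\max\{f(y+1_i+1_j)+f(y+1_k+1_\ell),\; f(y+1_i+1_\ell)+f(y+1_j+1_k)\}
\end{multline}
with $i<j<k<\ell$, hold whenever their six arguments lie in $B$. We write
$\Tscr(B)$ for the set of such functions. A set $\Bscr\subseteq B$ is a {\em
TP-basis} if restriction to $\Bscr$ maps $\Tscr(B)$ bijectively onto
$\Rset^\Bscr$.

\smallskip
For a nonzero $x\in B(a)$, let $c(x)$ be the least and $d(x)$ the greatest
index $p$ with $x_p>0$. Such an $x$ is a {\em fint} (fuzzy-interval) if
$x_p=a_p$ whenever $c(x)<p<d(x)$; the zero vector is counted as a fint too. A
{\em sint} (sesquialteral fuzzy-interval) is a vector, not itself a fint, of
the form $x'+x''$, where $x',x''$ are nonzero fints, $d(x')<c(x'')$, and
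$x'_p=a_p$ for all $p<d(x')$. The fints with $|x|=p$ form the set $Int(a;p)$,
and the sints with $|x|=p$ form $Sint(a;p)$. The main theorem of~\cite{DKK}
reads as follows.

\medskip\noindent
{\bf Theorem A} {\em Every truncated box $B_m^{m'}(a)$ has the TP-basis
$$
 \Bscr:=Sint(a;m)\cup Int(a;m)\cup Int(a;m+1)\cup\ldots\cup Int(a;m').
$$}

This is the {\em standard} basis. The difficult half of the theorem is
surjectivity. The relations express each value outside $\Bscr$ through other
values, typically in many ways, and one must show that they never conflict.

Several special cases predate~\cite{DKK}. The Boolean cube was treated by
Berenstein, Fomin and Zelevinsky~\cite{BFZ}. The hyper-simplex (a slice with
$a=(1,\ldots,1)$) belongs to the theory of the positive
Grassmannian~\cite{Po,Sc,SW1}; later treatments are~\cite{ALS,SW2}. For a
simplex, an algebraic version was announced by Henriques~\cite{H} on the
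strength of the work of Fock and Goncharov~\cite{FG}. The only proof we know
of the whole of Theorem~A is that of~\cite{DKK}. It first settles the Boolean
case, by representing TP-functions through maximum-weight flows in a grid and
rearranging these flows in two different ways. Two further reductions, each
with a large auxiliary constant, then lead to general $a$ and general $m$.
The flow method is developed over semirings in~\cite{DKK2}.

The proof given here needs no flows and no passage through the Boolean case.
An extra coordinate turns the truncated box into a slice. We then order the
slice so that every point outside the basis is the last point of some
TP4-relation, which gives injectivity. For surjectivity we attach a minor to
each point and go through the points in the same order. At a basis point, one
column operation gives its minor any value we like and leaves all earlier
minors alone. At any other point, \eqref{eq:plucker} expresses its minor
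through earlier ones without subtraction. No conflict can arise, because
minors satisfy all the identities~\eqref{eq:plucker} at once.

Most of the ingredients have a history. Transferring subtraction-free
identities from minors to the tropical setting is a method of~\cite{BFZ}; see
also~\cite{SW1}. Determinants made from initial segments of $n$ lists of
vectors are the coordinates of~\cite{FG}, and the corresponding encoding of
points by sets is used in~\cite[Sec.~4]{DKK}. The extra coordinate is a
standard device, which appears for a simplex in~\cite[Sec.~8]{DKK}, and
injectivity is proved by an induction of the same kind
in~\cite[Sec.~2]{DKK}. The closest precedent for our column operations is the
recovery of a matrix, entry by entry, from its initial minors, which Fomin
and Zelevinsky~\cite[Lemma~7]{FZ} use to prove the total positivity test of
Gasca and Pe\~na~\cite{GP}. Our contribution is Lemma~\ref{lm:order}, which
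makes this procedure work for an arbitrary $a$ and yields both halves of the
theorem. None of the results just mentioned is assumed below.

Section~\ref{sec:slice} restates Theorem~A for slices.
Section~\ref{sec:inject} introduces the order and proves injectivity.
Section~\ref{sec:surject} proves surjectivity and ends with some remarks,
among them an extension to arbitrary semifields.

\section{Reduction to a slice}\label{sec:slice}

We first describe the standard basis by a forbidden pattern. Let $x\in B(a)$.
A {\em gap} of $x$ is a triple $j<k<\ell$ with
$$
 x_j>0,\qquad x_k<a_k,\qquad x_\ell>0.
$$
An {\em alternation} of $x$ is a quadruple $i<j<k<\ell$ such that $x_i<a_i$
and $(j,k,\ell)$ is a gap. We call $x$ {\em plain} if it has no alternation.
Directly from the definitions, the fints are the vectors without gaps.

\begin{lemma}\label{lm:plain}
A vector $x\in B(a)$ is plain if and only if it is a fint or a sint.
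\end{lemma}
\begin{proof}
A fint has no gap, so it is plain. If a sint $x=x'+x''$ had an alternation
$(i,j,k,\ell)$, then $i\ge d(x')$, and $(j,k,\ell)$ would be a gap of the
fint $x''$. So sints are plain too.

Conversely, let $x$ be plain but have a gap. Take the least $i$ with
$x_i<a_i$ and write $x=x'+x''$, where $x'$ is supported on $[i]$ and $x''$ on
$[n]-[i]$. Since $x'_p=a_p$ for $p<i$, the vector $x'$ has no gap. Neither
has $x''$, for $i$ would complete it to an alternation of $x$. Thus $x',x''$
are fints. As $x$ is not a fint, both are nonzero, and $x$ is a sint.
\end{proof}

It is enough to prove the following case of Theorem~A.

\medskip\noindent
{\bf Theorem A$'$} {\em In every slice, the plain vectors form a TP-basis.}

\medskip
Indeed, given $B=B_m^{m'}(a)$, introduce a coordinate numbered $0$ and put
$$
 \hat a:=(m'-m,\,a_1,\ldots,a_n),\qquad \hat x:=(m'-|x|,\,x_1,\ldots,x_n).
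$$
The map $x\mapsto\hat x$ is a bijection from $B$ onto the slice
$\hat B:=B_{m'}(\hat a)$. A slice has only TP4-relations. Erasing coordinate
$0$ turns those with indices $0<i<j<k$ into the TP3-relations of $B$, and
those with four positive indices into the TP4-relations of $B$. Every
relation of $B$ is obtained in this way: replace $y$ by $(m'-2-|y|,\,y)$.
Hence the bijection identifies $\Tscr(B)$ with $\Tscr(\hat B)$.

Next, $\hat x_0<\hat a_0$ means $|x|>m$. So the alternations of $\hat x$ are
the alternations of $x$ together with, when $|x|>m$, the quadruples
$(0,j,k,\ell)$ for the gaps $(j,k,\ell)$ of $x$. Thus $\hat x$ is plain
exactly when either $|x|=m$ and $x$ is plain, or $|x|>m$ and $x$ is a fint.
By Lemma~\ref{lm:plain}, this says that $x$ lies in the standard basis of
$B$. Therefore Theorem~A$'$ implies Theorem~A.

\section{Injectivity}\label{sec:inject}

From now on we fix a slice $S=B_m(a)$, let $\Bscr$ be its set of plain
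vectors, and put $N:=|a|$. We assume $0<m<N$, since otherwise $S$ is a single
plain vector and there is nothing to prove.

Cut $[N]$ into consecutive blocks $L_1,\ldots,L_n$ of sizes
$a_1,\ldots,a_n$. For $x\in B(a)$, let $J(x)\subseteq[N]$ consist of the
first $x_p$ elements of $L_p$, for $p=1,\ldots,n$. For $x\in S$ define
$$
 r(x):=\min\,([N]-J(x)),\qquad s(x):=\max J(x),
$$
and call $s(x)-r(x)$ the {\em span} of $x$.

\smallskip
{\bf Definition.} For $z,x\in S$, write $z\prec x$ if $z$ has smaller span
than $x$, or if the spans are equal and $z$ is lexicographically smaller
(that is, $z_j<x_j$ at the least index $j$ where they differ).

\smallskip
This is a linear order. Its first element is the vector $x^0$ with
$J(x^0)=[m]$, which is plain and has span $-1$; every other $x\in S$ has
$r(x)\le m<s(x)$.

Consider $x\in S-\{x^0\}$, write $r=r(x)$ and $s=s(x)$, and let $L_i$ and
$L_\ell$ be the blocks containing $r$ and $s$, respectively. Since $J(x)$
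meets each block in an initial segment, we have $i<\ell$ and
\begin{equation}\label{eq:ends}
 J(x)\cap(L_1\cup\ldots\cup L_i)=[r-1],\qquad
 J(x)\cap(L_\ell\cup\ldots\cup L_n)=L_\ell\cap[s].
\end{equation}
In particular, $i$ is the least index with $x_i<a_i$, and $\ell$ is the
greatest with $x_\ell>0$. The vector $x^-:=x+1_i-1_\ell$ lies in $S$, and
\begin{equation}\label{eq:minus}
 J(x^-)=(J(x)-\{s\})\cup\{r\}.
\end{equation}
It has smaller span than $x$, so $x^-\prec x$.

\begin{lemma}\label{lm:order}
Let $x\in S-\{x^0\}$, $r=r(x)$ and $s=s(x)$.
\begin{itemize}
\item[\rm(i)] If $x$ is not plain, then it occurs on the left side of a
TP4-relation in $S$ whose other five arguments precede $x$.
\item[\rm(ii)] If $x$ is plain, then every $z\prec x$ satisfies $r\in J(z)$
or $s\notin J(z)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $i$ and $\ell$ be as above.

(i) In an alternation of $x$ we may replace the first index by $i$ and the
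last by $\ell$, obtaining an alternation $(i,j,k,\ell)$. Put
$y:=x-1_j-1_\ell$. Since $y\ge0$ and $x+1_i+1_k\le a$, all six arguments
of~\eqref{eq:TP4} lie in $S$. Let $z=y+1_p+1_q$ be one of them. It agrees
with $x$ before $i$ and after $\ell$, and $z_i\ge x_i$, $z_\ell\le x_\ell$.
Hence $r(z)\ge r$ and $s(z)\le s$. The first inequality is strict if
$i\in\{p,q\}$, and the second if $\ell\notin\{p,q\}$; in either case $z$ has
smaller span than $x$. Two pairs $\{p,q\}$ remain. The pair $\{j,\ell\}$
gives $x$ itself. The pair $\{k,\ell\}$ gives $x-1_j+1_k$, which has the same
span and is lexicographically smaller.

(ii) Suppose that $z\prec x$, $r\notin J(z)$ and $s\in J(z)$. Then
$r(z)\le r$ and $s(z)\ge s$. As $z\prec x$, both are equalities and $z$ is
lexicographically smaller than $x$. By~\eqref{eq:ends}, $z_p=x_p$ for
$p\le i$ and for $p\ge\ell$. At the least index $j$ where $z$ and $x$ differ
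we have $z_j<x_j$. Since $|z|=|x|$, some $k>j$ has $z_k>x_k$. Then
$i<j<k<\ell$, $x_j>0$ and $x_k<a_k$. So $(i,j,k,\ell)$ is an alternation of
$x$, a contradiction.
\end{proof}

\begin{prop}\label{pr:inj}
Two TP-functions on $S$ that agree on $\Bscr$ are equal.
\end{prop}
\begin{proof}
Otherwise take the first $x$ at which they differ. It is not plain, so by
Lemma~\ref{lm:order}(i) the value at $x$ is determined by values at earlier
vectors, where the functions agree.
\end{proof}

\section{Surjectivity}\label{sec:surject}

We work with real functions of a parameter $t\in[1,\infty)$. Say that such a
function $u$ {\em has degree} $\alpha\in\Rset$ if $u(t)/t^\alpha$ stays
between two positive constants. Then $u$ is everywhere positive and
$\deg u:=\alpha$ is unique. If $u$ and $v$ have degrees, so do their product,
quotient and sum, and
\begin{equation}\label{eq:deg}
\begin{gathered}
 \deg(uv)=\deg u+\deg v,\qquad \deg(u/v)=\deg u-\deg v,\\
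 \deg(u+v)=\max\{\deg u,\,\deg v\}.
\end{gathered}
\end{equation}

Let $M$ be any $m\times N$ matrix of functions of $t$. For $x\in S$, let
$\Delta(x)$ be its minor $\Delta_{J(x)}$. Suppose the six arguments
of~\eqref{eq:TP4} lie in $S$. Then $y\in B(a)$ and, for distinct
$p,q\in\{i,j,k,\ell\}$, we have $J(y+1_p+1_q)=J(y)\cup\{p^*,q^*\}$, where
$p^*$ is the $(y_p+1)$th element of $L_p$. As $i^*<j^*<k^*<\ell^*$,
identity~\eqref{eq:plucker} gives
\begin{multline}\label{eq:AP4}
 \Delta(y+1_i+1_k)\,\Delta(y+1_j+1_\ell)\\
 =\Delta(y+1_i+1_j)\,\Delta(y+1_k+1_\ell)
 +\Delta(y+1_i+1_\ell)\,\Delta(y+1_j+1_k).
\end{multline}

\begin{prop}\label{pr:lift}
For every $g:\Bscr\to\Rset$ there is a matrix $M$ such that $\Delta(x)$ has a
degree for all $x\in S$, and $\Delta(x)=t^{g(x)}$ for all $x\in\Bscr$.
\end{prop}
\begin{proof}
We visit the vectors of $S$ in the order $\prec$ and modify $M$ as we go, so
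that the assertion always holds for the vectors visited so far. For $x^0$,
let the first $m$ columns of $M$ form the diagonal matrix with entries
$t^{g(x^0)},1,\ldots,1$, and let the other columns be zero. Now let $x$ be
the next vector to be visited.

\smallskip
{\em Case 1}\/: $x$ is not plain. Leave $M$ as it is. By
Lemma~\ref{lm:order}(i) and~\eqref{eq:AP4},
$$
 \Delta(x)=\frac{\Delta(z^1)\Delta(z^2)+\Delta(z^3)\Delta(z^4)}{\Delta(z^5)}
$$
for some $z^1,\ldots,z^5\prec x$. So $\Delta(x)$ has a degree.

\smallskip
{\em Case 2}\/: $x$ is plain. Add $\lambda$ times column $r(x)$ to column
$s(x)$, where $\lambda$ is a function of $t$. This does not change a minor
that contains column $r(x)$ or omits column $s(x)$. By
Lemma~\ref{lm:order}(ii), it therefore changes no $\Delta(z)$ with
$z\prec x$. By~\eqref{eq:minus}, it adds $\pm\lambda\Delta(x^-)$ to
$\Delta(x)$. Since $x^-\prec x$, the function $\Delta(x^-)$ has a degree and
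so never vanishes. Hence $\lambda$ can be chosen to make
$\Delta(x)=t^{g(x)}$.
\end{proof}

Given $g$, take such a matrix and define $f(x):=\deg\Delta(x)$ for $x\in S$.
Then $f=g$ on $\Bscr$. Taking degrees in~\eqref{eq:AP4} and
using~\eqref{eq:deg}, we get every relation~\eqref{eq:TP4}, so
$f\in\Tscr(S)$. Together with Proposition~\ref{pr:inj}, this proves
Theorem~A$'$, and hence Theorem~A. \hfill$\blacksquare$

\medskip
As an illustration, take $a=(1,1,1,1)$ and $m=2$, and name each vector $x$ by
the set $J(x)$. The order is $12\prec13\prec23\prec14\prec34\prec24$, and
only $24$ is not plain. The four column operations use the pairs
$(r,s)=(2,3),(1,3),(2,4),(1,4)$. With $u_J:=t^{g(J)}$, they produce
$$
 M=\begin{pmatrix} u_{12}&0&-u_{23}&-w\\
                   0&1&u_{13}/u_{12}&u_{14}/u_{12}\end{pmatrix},
 \qquad w=\Delta_{24}=\frac{u_{12}u_{34}+u_{14}u_{23}}{u_{13}}.
$$

\noindent
{\bf Remark 1.} When $a=(1,\ldots,1)$, each pair $(r,s)$ with $r\le m<s\le N$
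is used for exactly one column operation. For other $a$, some pairs may be
skipped, and minors not of the form $\Delta(x)$ may be zero or negative. The
proof never needs to control these minors, which is why it handles all $a$ at
no extra cost.

\medskip\noindent
{\bf Remark 2.} By Propositions~\ref{pr:inj} and~\ref{pr:lift}, {\em every}
TP-function on a slice has the form $\deg\Delta$ for a matrix whose minors
$\Delta(x)$ are all positive. For the hyper-simplex this is in essence the
equality of the positive Dressian and the positive tropical Grassmannian,
proved in~\cite{SW2,ALS}.

\medskip\noindent
{\bf Remark 3.} Theorem~A remains true for functions with values in any
semifield $K$, that is, an abelian group $(K,\odot)$ with a commutative and
associative operation $\oplus$ over which $\odot$ distributes. Here
$(\odot,\oplus)$ takes the place of $(+,\max)$ in~\eqref{eq:TP3}
and~\eqref{eq:TP4}. Sections~\ref{sec:slice} and~\ref{sec:inject} need no
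change. In the present section, take the entries of $M$ in the field
$\Qset(u_x\colon x\in\Bscr)$ and replace $t^{g(x)}$ by the indeterminate
$u_x$. Say that an element has a degree if it equals $P/Q$ for nonzero
polynomials $P,Q$ with nonnegative integer coefficients, and let this degree
be $P(g)\odot Q(g)^{-1}$, evaluated in $K$. As in~\cite[Sec.~2]{BFZ}, this is
well defined, because $P/Q=P'/Q'$ gives the polynomial identity $PQ'=P'Q$.
Elements having a degree are nonzero and obey the analogue
of~\eqref{eq:deg}, and the proof uses nothing more. Taking $K=\Rset_{>0}$
with its usual operations gives the basis theorem for positive solutions of
the algebraic Pl\"ucker relations on any truncated box.

\end{document}
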